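\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}

\title[Compact diagrams and planarity]{Compact diagrams for permutation groups, and planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quotient of a Coxeter complex by a subgroup need not be partitionable, so that some permutation groups have no compactification of their orbits of monomials. For the switching group of a graph, a compactification exists exactly when the graph is planar, and it then gives an explicit basis of the invariants.
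\end{abstract}

\maketitle
{\parskip=0pt\footnotesize\tableofcontents}
\parskip=8pt

\section{Introduction}

Bergeron and Biagioli \cite{BB} describe the diagonal invariants of the hyperoctahedral group by means of a bijection. Every diagram is pushed down to a compact one, and the moves are recorded by partitions. Our subject is whether a bijection of this kind exists for every permutation group. This is the partitioning problem for quotients of Coxeter complexes, which comes from the work of Garsia and Stanton \cite{GS}. It has been solved affirmatively for several families of groups (see \cite{GS}, \cite{hersh_lex}, \cite{hersh_wr} and \cite{reiner}), and we know of no earlier case in which the answer is negative.

We prove that the answer is negative in general. A graph with $r$ edges has a switching group, which permutes $2r$ variables, and \emph{this group has a compactification if and only if the graph is planar} (Theorem \ref{main}). The graph $K_{3,3}$ thus gives a counterexample of order $32$ in $S_{18}$.

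We first recall the invariant theory involved, and formulate compactification for an arbitrary group. We then specialize to switching groups, where the classification of diagrams reduces to a parity rule. This rule leads to a bijection and to a basis. It can be satisfied for planar graphs and for no others. At the end we transfer the obstruction to unlabelled multigraphs, to matrices, and to Coxeter groups of types $B$ and $D$.

\section{Invariants of a permutation group}

Let $\Omega$ be a set of $n$ variables and $G$ a group of permutations of $\Omega$. A \emph{diagram} is a function $D:\Omega\to\NN$, which we regard as the exponent of a monomial $\x^D$. Its \emph{weight} $|D|$ is the sum of its values, and its \emph{shape} is the list of its values in weakly decreasing order. The orbit sums
\[
   M(D):=\sum_{D'\in G\cdot D}\x^{D'},
\]
one for each orbit of diagrams, form a linear basis of the invariant ring $\QQ[\Omega]^G$.

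Write $\Lambda$ for the ring of symmetric polynomials in $\Omega$. It is classical (see \cite{stanley_inv}) that $\QQ[\Omega]^G$ is a free $\Lambda$-module of rank $n!/|G|$. Its Hilbert series therefore has the form
\begin{equation}\label{hilbert}
   H_q(\QQ[\Omega]^G)=h_G(q)\prod_{i=1}^n\frac{1}{1-q^i},
\end{equation}
where the polynomial $h_G(q)$ has nonnegative integer coefficients. The product counts partitions with parts at most $n$. So (\ref{hilbert}) suggests that an orbit should split into one of $n!/|G|$ special orbits and such a partition.

\section{Compactification of diagrams}

We now make this suggestion precise, following the model of \cite{BB}. For an ordering $w=w_1\cdots w_n$ of $\Omega$ and a set $R\subseteq[n-1]$, the \emph{cone} $\K(w,R)$ consists of the diagrams $D$ such that
\[
   D(w_1)\geq\cdots\geq D(w_n),\qquad\text{with}\quad D(w_i)>D(w_{i+1})\ \text{ for } i\in R.
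\]
A cone contains at most one diagram of each shape, hence at most one from each orbit. A \emph{compacting move} subtracts $1$ from $D(w_1),\ldots,D(w_i)$, for some $i\leq n$, provided that the result remains in the cone. This is the counterpart of the big compacting moves of \cite{BB}. In any order, the moves end at the \emph{compact diagram} of the cone,
\[
   \overline{D}:=\sum_{i\in R}\one_{\{w_1,\ldots,w_i\}}.
\]
Recording a part $i$ for each move of length $i$ gives a bijection $D\mapsto\lambda$, from the cone to the partitions with parts at most $n$, such that $|D|=|\overline D|+|\lambda|$.

A \emph{compactification} for $G$ is a finite family of cones such that every $G$-orbit of diagrams meets exactly one member of the family. If $\overline D_j$ is the compact diagram of the $j^{\rm th}$ cone, we then have a bijection between orbits and pairs $(j,\lambda)$, and
\begin{equation}\label{numerator}
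   h_G(q)=\sum_j q^{|\overline D_j|}.
\end{equation}
For example, the cyclic group of order $3$ on $x_1,x_2,x_3$ has the compactification formed by $\K(x_1x_2x_3,\emptyset)$ and $\K(x_2x_1x_3,\{1,2\})$. Its compact monomials are $1$ and $x_1x_2^2$.

This notion has a standard translation. The faces of the Coxeter complex $\Sigma_n$ are the ordered set partitions of $\Omega$, and its facets are the orderings. The quotient $\Sigma_n/G$ is the poset of orbits of faces. The faces below the orbit of $w$ form a Boolean lattice, indexed by the sets $R\subseteq[n-1]$ of positions at which $w$ is cut. A \emph{partitioning} of $\Sigma_n/G$ is a decomposition into disjoint intervals whose tops are facets. Now, the level sets of a diagram form an ordered set partition. The orbit of the diagram meets $\K(w,R)$ exactly when the orbit of this face lies in the interval from $R$ to $w$. Hence
\begin{equation}\label{translation}
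   G\text{ has a compactification}\iff \Sigma_n/G\text{ is partitionable}.
\end{equation}

Garsia and Stanton \cite{GS} introduced these quotients in order to construct bases of invariants, and treated Young subgroups and the diagonal action of $S_n$. Reiner \cite{reiner} extended the theory to all finite Coxeter groups, and partitioned the quotients by reflection subgroups, alternating subgroups and their diagonal embeddings. Hersh gave a shelling for $S_2\wr S_m$ in \cite{hersh_lex}, and a partitioning for $S_l\wr S_m$ in \cite{hersh_wr}. For a recent account, see \cite{blumsmith}.

There was some reason to expect a general construction. Every $\Sigma_n/G$ is balanced and Cohen--Macaulay over $\QQ$, and Stanley \cite{stanley_bal} and Garsia \cite{garsia} had conjectured partitionability for Cohen--Macaulay complexes and posets respectively. Stanley's conjecture was disproved by Duval, Goeckner, Klivans and Martin \cite{DGKM}, and its balanced case by Juhnke-Kubitzke and Venturello \cite{JV}. Their examples are obtained by gluing copies of a complex along a subcomplex, and they leave the quotients $\Sigma_n/G$ undecided.

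\section{The switching group of a graph}

Let $E$ be a set with $r\geq1$ elements. We identify $\FF^E$ with the set of subsets of $E$, so that the sum is the symmetric difference and $a\cdot b=|a\cap b|\bmod 2$. Take
\[
   \Omega=\{x_e,y_e\ |\ e\in E\},
\]
and let $c\in\FF^E$ exchange $x_e$ with $y_e$ for each $e\in c$. In this way any binary code, that is, any subspace $C\subseteq\FF^E$, becomes a permutation group on $2r$ variables. We write $Z:=C^\perp$, and for $I\subseteq E$ we set
\[
   Z_I:=\{a\in Z\ |\ a\subseteq I\}.
\]
For $f,f'\in\FF^E$, we write $f\equiv_I f'$ when $f\cdot a=f'\cdot a$ for all $a\in Z_I$. This relation has $|Z_I|$ classes. Inside $\FF^I$, the space $Z_I$ is the orthogonal of $\{c\cap I\ |\ c\in C\}$. Therefore
\begin{equation}\label{equiv}
   f\equiv_I f'\iff (f+f')\cap I=c\cap I\ \text{ for some } c\in C.
\end{equation}

A diagram now attaches a cell $(D(x_e),D(y_e))$ of $\NN\times\NN$ to each $e$, and the group reflects some of these cells in the diagonal. Let
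\[
   I(D):=\{e\ |\ D(x_e)\neq D(y_e)\},\qquad f(D):=\{e\ |\ D(x_e)<D(y_e)\}.
\]
By (\ref{equiv}), an orbit of diagrams is specified by two pieces of data: the unordered pairs $\{D(x_e),D(y_e)\}$, which determine $I=I(D)$, and the class of $f(D)$ for $\equiv_I$.

Our main example comes from a finite graph $H$ with edge set $E$, where loops and multiple edges are allowed. The \emph{switching group} $C(H)$ is the cut space of $H$. It has one generator for each vertex, which exchanges $x_e$ and $y_e$ on the nonloop edges at that vertex. Its orthogonal $Z(H)$ is the cycle space, consisting of the sets of edges with even degree at every vertex. For these notions, and for planar duality, see \cite{diestel}.

The algebra of these groups is simple. The products $\prod_{e\in a}(x_e-y_e)$, for $a\in Z$, form a basis of $\QQ[\Omega]^C$ over the ring generated by the $x_e+y_e$ and the $x_ey_e$. It follows that
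\begin{equation}\label{hC}
   h_C(q)=\frac{[2r]_q!}{(1+q)^r}\sum_{a\in Z}q^{|a|}.
\end{equation}
Nothing in this formula distinguishes planar graphs from the others.

\section{Combinatorics of classifying maps}

In \cite{BB}, diagrams are classified by signed permutations. Here they will be classified by words of $Z$, each with a prescribed choice of signs. We say that $\varphi:Z\to\FF^E$ is a \emph{classifying map} for $Z$ if
\begin{equation}\label{rule}
   \varphi(a)\not\equiv_{a+b}\varphi(b)\qquad\text{for all } a\neq b \text{ in } Z.
\end{equation}
In other words, some $d\in Z$ with $d\subseteq a+b$ satisfies $(\varphi(a)+\varphi(b))\cdot d=1$. When $Z=\FF^E$, this is the criterion of Szab\'o and Welzl \cite{SW} for unique sink orientations of the cube.

If $a,b\in Z_I$ are distinct, then $a+b\subseteq I$, and (\ref{rule}) gives $\varphi(a)\not\equiv_I\varphi(b)$. Counting classes, we see that for a classifying map and any $I$,
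\begin{equation}\label{reps}
   \text{each class of $\equiv_I$ contains $\varphi(a)$ for exactly one $a\in Z_I$}.
\end{equation}
The converse holds in a strong form.

\begin{lem}\label{converse}
Let $(f_j,R_j)$ be a finite family of pairs of subsets of $E$. Suppose that, for every $I\subseteq E$, each class of $\equiv_I$ contains $f_j$ for exactly one $j$ with $R_j\subseteq I$. Then the $R_j$ are the words of $Z$, each occurring once, and $\varphi(R_j):=f_j$ is a classifying map.
\end{lem}

\begin{proof}
For every $I$, there are $|Z_I|$ indices $j$ with $R_j\subseteq I$. M\"obius inversion in the lattice of subsets gives the first assertion. So $\varphi$ is well defined and satisfies (\ref{reps}).

Fix $J\subseteq E$ and a class $\psi$ of $\equiv_J$. For $I\supseteq J$, the class $\psi$ is the union of $|Z_I|/|Z_J|$ classes of $\equiv_I$. The linear map $a\mapsto a\setminus J$ on $Z_I$ has kernel $Z_J$. Hence
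\[
   \#\{a\in Z\ |\ a\cup J\subseteq I,\ \varphi(a)\in\psi\}
   =\frac{|Z_I|}{|Z_J|}
   =\#\{a\setminus J\ |\ a\in Z,\ a\cup J\subseteq I\}.
\]
By M\"obius inversion over the sets $I\supseteq J$, the two outer numbers remain equal when we replace ``$\subseteq I$'' by ``$=I$''. The right-hand one is then at most $1$, since the only candidate for $a\setminus J$ is $I\setminus J$. Thus two distinct words with $a\cup J=b\cup J$ cannot both be sent into $\psi$. Taking $J=a+b$ gives (\ref{rule}).
\end{proof}

A compactification for any permutation group produces such families. To state this, let $G$ act on an arbitrary set $\Omega$, partitioned into nonempty blocks $B_1,\ldots,B_k$. Choose a set $E\subseteq[k]$ of indices of two-element blocks $B_e=\{x_e,y_e\}$. The elements of $G$ that preserve every block act on these pairs through a code $C\subseteq\FF^E$. We say that $C$ is \emph{induced} by $G$. In particular, a code, viewed as a permutation group, induces itself.

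\begin{prop}\label{necessary}
If $G$ has a compactification and induces $C$, then $Z=C^\perp$ has a classifying map.
\end{prop}

\begin{proof}
For $I,f\subseteq E$, define a test diagram $D_{I,f}$ as follows. Start with the value $2(k-i)$ on the block $B_i$. Then, for each $e\in I$, add $1$ at $y_e$ if $e\in f$, and at $x_e$ if $e\notin f$. The integer part of half the value identifies the block, so a permutation sending one test diagram to another preserves every block. By (\ref{equiv}), $D_{I,f}$ and $D_{I',f'}$ are in the same orbit exactly when $I=I'$ and $f\equiv_I f'$.

Keep only the cones $\K(w,R)$ of the compactification that meet the orbit of a test diagram. Translating a cone by an element of $G$ does not change the orbits that it meets, so we may assume that each of them contains a test diagram. Then $w$ lists the blocks $B_1,\ldots,B_k$ in this order. Moreover, each position in $R$ either separates two blocks or lies in the middle of a block $B_e$ with $e\in E$. Let $R'$ be the set of $e\in E$ of this second kind, and let $f'$ be the set of $e\in E$ for which $y_e$ precedes $x_e$ in $w$.

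The only diagram with the shape of $D_{I,f}$ that weakly decreases along $w$ is $D_{I,f'}$. It drops strictly between blocks, so it belongs to $\K(w,R)$ if and only if $R'\subseteq I$. Hence the cone meets the orbit of $D_{I,f}$ if and only if $R'\subseteq I$ and $f'\equiv_I f$. Each orbit meets exactly one cone, so the pairs $(f',R')$ satisfy the hypothesis of Lemma \ref{converse}.
\end{proof}

\section{The bijection}

We return to a code $C$ acting on $\{x_e,y_e\ |\ e\in E\}$, and suppose that $Z$ has a classifying map $\varphi$. Fix a total order on $E$. A \emph{shuffle} is a word $\sigma=\sigma_1\cdots\sigma_{2r}$ in which each $e\in E$ occurs twice. For $f\subseteq E$, let $w(f,\sigma)$ be the ordering of $\Omega$ obtained by replacing the two occurrences of $e$ by $y_e,x_e$ if $e\in f$, and by $x_e,y_e$ otherwise. For $a\in Z$, set
\[
   R(a,\sigma):=\{i\ |\ \sigma_i>\sigma_{i+1}\}\cup\{i\ |\ \sigma_i=\sigma_{i+1}\in a\},
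\]
and
\[
   \K_{a,\sigma}:=\K\big(w(\varphi(a),\sigma),R(a,\sigma)\big).
\]
We denote by $D_{a,\sigma}$ the compact diagram of this cone.

Let $N(\sigma)$ be the set of letters whose two occurrences in $\sigma$ are not adjacent. Between two such occurrences the word is not constant, so it has a descent. Thus a position of $R(a,\sigma)$ separates the two occurrences of $e$ exactly when $e\in N(\sigma)\cup a$. Consequently
\begin{equation}\label{support}
   I(D)\supseteq N(\sigma)\cup a\quad\text{for } D\in\K_{a,\sigma},
   \qquad\text{with equality for } D=D_{a,\sigma}.
\end{equation}
The way ties are broken below is the usual one in the theory of $P$-partitions \cite{stanley_P}.

\begin{thm}\label{bijection}
The cones $\K_{a,\sigma}$ form a compactification for $C$. Hence the orbits of diagrams are in bijection with the triples $(a,\sigma,\lambda)$, where $a\in Z$, $\sigma$ is a shuffle, and $\lambda$ is a partition with parts at most $2r$. The weight of the orbit is $|D_{a,\sigma}|+|\lambda|$.
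\end{thm}

\begin{proof}
Consider the orbit of $D$, and put $I=I(D)$. Label both $D(x_e)$ and $D(y_e)$ by $e$. List the $2r$ values in weakly decreasing order, with equal values in weakly increasing order of their labels. The labels form a shuffle $\sigma$, which depends only on the orbit. By (\ref{reps}), there is a unique $a\in Z_I$ with $\varphi(a)\equiv_I f(D)$.

The orbit contains a diagram $D'$ with $f(D')=\varphi(a)\cap I$. It weakly decreases along $w(\varphi(a),\sigma)$. It drops strictly at each descent of $\sigma$, by the rule for ties. It also drops strictly when $\sigma_i=\sigma_{i+1}\in a$, because $a\subseteq I$. So $D'\in\K_{a,\sigma}$.

Suppose now that a member $D''$ of the orbit lies in $\K_{b,\tau}$. The word $\tau$ lists the labels by weakly decreasing values, and it has no descent between equal values. Hence $\tau=\sigma$. We have $b\subseteq I$ by (\ref{support}), and $f(D'')=\varphi(b)\cap I$. Hence $b\in Z_I$ and $\varphi(b)\equiv_I f(D)$, which forces $b=a$.
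\end{proof}

Together with Proposition \ref{necessary}, this shows that \emph{a code $C$ has a compactification if and only if $C^\perp$ has a classifying map}.

For example, let $H$ consist of two parallel edges $1$ and $2$. Then $Z=\{\emptyset,E\}$, and we may take $\varphi(\emptyset)=\emptyset$ and $\varphi(E)=\{2\}$. The twelve compact monomials are
\[
\begin{array}{c|cccccc}
 \sigma & 1122 & 1212 & 1221 & 2112 & 2121 & 2211\\ \hline
 a=\emptyset & 1 & x_1x_2 & x_1x_2y_2 & x_2 & x_1x_2^2y_2 & x_2y_2\\
 a=E & x_1^2y_1y_2 & x_1y_2 & x_1^2x_2y_2^2 & x_1y_2^2 & x_1x_2y_2^2 & x_1x_2^2y_2^3
\end{array}
\]
Their degrees give $1+q+3q^2+2q^3+3q^4+q^5+q^6$, in agreement with (\ref{hC}).

\section{A basis for the invariants of $C$}

The compact diagrams have the right weights to index a basis, so it remains to prove independence. The reduction to an incidence matrix in the first step below is due to Garsia and Stanton \cite{GS}.

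\begin{prop}\label{basis}
The orbit sums $M(D_{a,\sigma})$ form a basis of $\QQ[\Omega]^C$ as a $\Lambda$-module.
\end{prop}

\begin{proof}
By (\ref{hilbert}), (\ref{numerator}) and Theorem \ref{bijection}, it suffices to prove independence over $\Lambda$. For an ordering $w$, let $A_{a,\sigma}(w)$ be $1$ if some member of the orbit of $D_{a,\sigma}$ weakly decreases along $w$, and $0$ otherwise.

Suppose that $\sum p_{a,\sigma}M(D_{a,\sigma})=0$, with symmetric polynomials $p_{a,\sigma}$ not all zero. Given $w$, rename the variable $w_i$ as $z_i$, and order monomials lexicographically. The resulting polynomials $p_{a,\sigma}(\z)$ do not depend on $w$. If $\rho$ is the shape of $D_{a,\sigma}$, then no monomial of $M(D_{a,\sigma})$ exceeds $\z^\rho$, and the coefficient of $\z^\rho$ is $A_{a,\sigma}(w)$. Among the products of $\z^\rho$ with the leading monomial of a nonzero $p_{a,\sigma}$, take the largest. Extracting its coefficient yields a relation
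\begin{equation}\label{relation}
   \sum_{a,\sigma}\gamma_{a,\sigma}A_{a,\sigma}(w)=0\qquad\text{for all } w,
\end{equation}
with rational numbers $\gamma_{a,\sigma}$ that are not all zero.

If $A_{a,\sigma}(w(f,\tau))=1$, then $\tau$ lists the labels of $D_{a,\sigma}$ by weakly decreasing values. The lexicographically smallest such list is $\sigma$, so $\tau\geq\sigma$. Now let $\sigma$ be the smallest shuffle for which some $\gamma_a:=\gamma_{a,\sigma}$ is nonzero, and put $N=N(\sigma)$. Only terms with this $\sigma$ contribute to (\ref{relation}) at $w=w(f,\sigma)$. By (\ref{support}), $A_{a,\sigma}(w(f,\sigma))$ equals $1$ exactly when $f\equiv_{N\cup a}\varphi(a)$. Expanding this indicator in characters, we get
\[
   \sum_{a\in Z}\frac{\gamma_a}{|Z_{N\cup a}|}\sum_{d\in Z_{N\cup a}}(-1)^{\varphi(a)\cdot d}\,(-1)^{f\cdot d}=0
   \qquad\text{for all } f\subseteq E.
\]
The coefficient of each character $f\mapsto(-1)^{f\cdot d}$ must vanish.

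Choose $b$ with $\gamma_b\neq0$ and $N\cup b$ maximal for inclusion, and take $d=b+u$ with $u\in Z_N$. If $\gamma_a\neq0$ and $d\subseteq N\cup a$, then $N\cup a\supseteq N\cup b$. By maximality these two sets are equal, which means that $a\in b+Z_N$. Therefore
\[
   \sum_{a\in b+Z_N}\gamma_a(-1)^{\varphi(a)\cdot b}\,(-1)^{\varphi(a)\cdot u}=0
   \qquad\text{for all } u\in Z_N.
\]
Two distinct words of $b+Z_N$ have their sum inside $N$. By (\ref{rule}), the characters $u\mapsto(-1)^{\varphi(a)\cdot u}$ of $Z_N$ that occur here are distinct. They are thus linearly independent, and $\gamma_b=0$. This is a contradiction.
\end{proof}

\section{Classifying maps for planar graphs}

We now construct classifying maps. Two operations on a code $Z\subseteq\FF^E$ preserve their existence.

The first is \emph{shortening} at $e$, which replaces $Z$ by $Z_{E\setminus\{e\}}$. Here we simply restrict $\varphi$, since the word $d$ required by (\ref{rule}) lies inside $a+b$.

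The second is \emph{puncturing} at $e$, which deletes $e$ from every word. If $\{e\}\in Z$, this gives the same code as shortening. Otherwise it is a linear isomorphism onto the new code, and it preserves the inclusions $d\subseteq a+b$. We may then transport each linear form $d\mapsto\varphi(a)\cdot d$ along this isomorphism, and represent it by a subset of $E\setminus\{e\}$.

For the cut space of a graph, these operations correspond to contracting and deleting an edge. By planar duality, the cycle space of a planar graph is the cut space of another planar graph. The latter is a minor of a simple plane triangulation with at least four vertices: subdivide each edge twice, add isolated vertices if needed, and then add edges. It is therefore enough to treat the cut space $Z$ of such a triangulation $T$.

Let $V$ be the vertex set of $T$, and fix a root $o\in V$. Orient the edges so that \emph{every vertex other than $o$ has odd in-degree}. To do so, orient the edges outside a spanning tree arbitrarily, and then choose the directions of the tree edges from the leaves towards $o$. This is the dual form of Kasteleyn's orientation \cite{kasteleyn}. For $s\in\FF^V$ and $v\neq o$, put
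\begin{equation}\label{local}
   \varphi_v(s):=s_v+\sum_{v\to v'}s_{v'}+\sum_{\{v,v',v''\}}s_{v'}s_{v''},
\end{equation}
where the last sum runs over the faces of $T$ at $v$. This depends only on the values of $s$ at $v$ and at its neighbours. There are $\deg v$ faces at $v$, and each neighbour lies on two of them. Adding the constant function $\one$ to $s$ thus changes (\ref{local}) by $1+\operatorname{outdeg}v+\deg v$, which is even. So
\begin{equation}\label{flip}
   \varphi_v(s+\one)=\varphi_v(s).
\end{equation}

Write $\delta s$ for the set of edges on whose ends $s$ takes different values. The map $s\mapsto\delta s$ is a linear isomorphism from $\{s\ |\ s_o=0\}$ onto $Z$. For $s_o=0$, we can therefore choose a set of edges $\varphi(\delta s)$ such that
\[
   \varphi(\delta s)\cdot\delta t=\sum_{v\neq o}\varphi_v(s)\,t_v\qquad\text{whenever } t_o=0.
\]

\begin{prop}\label{planar}
The map $\varphi$ is classifying. Hence the cycle space of every planar graph has a classifying map.
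\end{prop}

\begin{proof}
Let $s\neq s'$ vanish at $o$, and put $t=s+s'$. Contract each connected component of the subgraphs induced on $t^{-1}(0)$ and on $t^{-1}(1)$. This gives a connected graph with at least two vertices. In a spanning tree of that graph, choose a leaf that does not contain $o$, and let $U\subset V$ be the corresponding component. Both $U$ and $V\setminus U$ induce connected subgraphs of $T$.

The function $t$ is constant on $U$, and takes the opposite value on all outside neighbours of $U$. Writing $u=\one_U$, we thus have $\delta u\subseteq\delta s+\delta s'$. Moreover, $s'$ and $s+u$ differ by a constant on $U$ together with its neighbours. By (\ref{flip}),
\[
   \big(\varphi(\delta s)+\varphi(\delta s')\big)\cdot\delta u
   =\sum_{v\in U}\big(\varphi_v(s)+\varphi_v(s+u)\big).
\]
We evaluate the right-hand side term by term in (\ref{local}). The first term contributes $|U|$. The second contributes the number $e(U)$ of edges inside $U$. A face $\{v,v',v''\}$ contributes the sum, over its three vertices $v$, of
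\[
   u_v\,(u_{v'}s_{v''}+s_{v'}u_{v''}+u_{v'}u_{v''}).
\]
Each product involving $s$ occurs twice, so this sum is $u_vu_{v'}u_{v''}$ modulo $2$. The total is therefore $|U|+e(U)+F(U)$, where $F(U)$ counts the faces of $T$ whose three vertices are in $U$.

The nonempty connected set $V\setminus U$ lies in a single face of the plane graph induced on $U$. The other faces of that graph contain no vertex and no edge of $T$, so they are exactly the faces counted by $F(U)$. Euler's formula gives $|U|-e(U)+F(U)=1$. The total is odd, and (\ref{rule}) holds with $d=\delta u$.
\end{proof}

For instance, let $T=K_4$, with vertices $o,1,2,3$. Orient $1\to2\to3\to1$, and direct the other edges towards $o$. For $s_o=0$ we find
\[
   \varphi_1=s_1+s_2+s_2s_3,\qquad \varphi_2=s_2+s_3+s_3s_1,\qquad \varphi_3=s_3+s_1+s_1s_2.
\]
This is a sign rule for the octonions, viewed as a twisted group algebra of $\FF^3$ as in \cite{AM}. For the general role of polynomials of degree three in such sign rules, see \cite{MO}.

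\section{The obstruction for nonplanar graphs}

Suppose that $Z(H)$ has a classifying map $\varphi$, and set
\[
   g(a,b):=\big(\varphi(a)+\varphi(b)\big)\cdot(a+b).
\]
This function is symmetric, and $g(a,a)=0$. By a \emph{circuit} we mean the edge set of a simple cycle. It contains no other nonzero word of $Z(H)$, so (\ref{rule}) gives
\begin{equation}\label{circuit}
   g(a,b)=1\qquad\text{whenever $a+b$ is a circuit}.
\end{equation}
On the other hand, let $P$ and $P'$ be two-dimensional subspaces of $Z(H)$. Each has four elements, whose sum is zero. Hence $\sum_{b\in P'}\varphi(a)\cdot(a+b)=0$ for every $a$, and likewise with the roles exchanged. It follows that
\begin{equation}\label{planes}
   \sum_{a\in P}\sum_{b\in P'}g(a,b)=0.
\end{equation}
These two equations cannot coexist on a Kuratowski graph.

\begin{prop}\label{nonplanar}
If $H$ is not planar, then $Z(H)$ has no classifying map.
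\end{prop}

\begin{proof}
By Kuratowski's theorem, $H$ contains a subdivision of $K_{3,3}$ or of $K_5$. This embeds the cycle space of that graph in $Z(H)$, sending circuits to circuits. So we may apply (\ref{circuit}) and (\ref{planes}) directly to these two graphs.

The cycle space of $K_{3,3}$ has dimension $4$. Each of its words is a union of vertex-disjoint circuits, since all degrees are $0$ or $2$. Two such circuits would need eight vertices, so all $15$ nonzero words are circuits. Write the cycle space as $P\oplus P'$. As $(a,b)$ runs over $P\times P'$, the sum $a+b$ takes each value once. The left-hand side of (\ref{planes}) is then $15$, which is odd.

Now take $K_5$, on the vertices $0,1,2,3,4$. Let $m_1,m_2,m_3$ be the three words that consist of two triangles meeting only at $0$. They correspond to the three perfect matchings of $\{1,2,3,4\}$. For $i\neq j$, the union $m_i\cup m_j$ is a wheel with hub $0$ and four spokes. Its cycle space $W$ has dimension $4$, and a word of $W$ is determined by its set of rim edges. The $12$ nonempty proper arcs of the rim give circuits, and so does the whole rim. The three remaining words are $\emptyset$, $m_i$ and $m_j$.

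Write $W=P\oplus P'$, with $m_i\in P$ and $m_j\in P'$. The pairs in $P\times P'$ with sums $m_i$ and $m_j$ are $(m_i,\emptyset)$ and $(\emptyset,m_j)$. The other nonzero sums are the $13$ circuits, so (\ref{planes}) becomes
\[
   g(\emptyset,m_i)+g(\emptyset,m_j)=1.
\]
Adding these equations for the three pairs $\{i,j\}$ gives $0=1$.
\end{proof}

The case of $K_{3,3}$ is an instance of Hurwitz's theorem \cite{hurwitz}. Indeed, the condition $g(a,b)=1$ for all $a\neq b$ says that the product $\epsilon_a\epsilon_b=(-1)^{\varphi(a)\cdot b}\epsilon_{a+b}$ multiplies Euclidean norms. A compactification for $C(K_{3,3})$ would thus give a bilinear identity for sums of sixteen squares.

Combining (\ref{translation}), Theorem \ref{bijection}, and Propositions \ref{necessary}, \ref{basis}, \ref{planar} and \ref{nonplanar}, we obtain our main result.

\begin{thm}\label{main}
For a finite graph $H$ with $r\geq1$ edges, the following are equivalent:
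\begin{enumerate}
\item the graph $H$ is planar;
\item the switching group $C(H)\subseteq S_{2r}$ has a compactification;
\item the quotient $\Sigma_{2r}/C(H)$ is partitionable.
\end{enumerate}
When they hold, the orbit sums $M(D_{a,\sigma})$ form a basis of the invariants of $C(H)$ over the symmetric polynomials.
\end{thm}

In particular, $C(K_{3,3})\subset S_{18}$ and $C(K_5)\subset S_{20}$, of orders $32$ and $16$, have nonpartitionable quotients.

\section{Multigraphs, matrices and other Coxeter groups}

Proposition \ref{necessary} carries the obstruction to every group that induces $C(K_{3,3})$. Two familiar actions do so. The orbits of diagrams are unlabelled multigraphs in the first, and matrices over $\NN$ up to permutations of rows and columns in the second.

\begin{cor}
The following groups have no compactification:
\begin{enumerate}
\item $S_m$, acting on the two-element subsets of $[m]$, for $m\geq51$;
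\item $S_k\times S_l$, acting on $[k]\times[l]$, for $k\geq18$ and $l\geq33$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $E$ be the edge set of $K_{3,3}$, and $C=C(K_{3,3})$. Write $c_e\in\FF$ for the coordinates of $c\in C$. In case (2), name $18$ of the rows by the elements of $E\times\FF$, and $33$ of the columns by the elements of $C\cup\{*\}$. In case (1), give these $51$ names to distinct vertices, and read the pairs below as unordered. Take the blocks
\[
   B_e=\big\{((e,0),*),\ ((e,1),*)\big\}\quad(e\in E),\qquad
   B=\big\{((e,c_e),c)\ |\ e\in E,\ c\in C\big\},
\]
and one more block containing all remaining pairs.

An element that preserves every $B_e$ fixes $*$, and acts on $E\times\FF$ by $(e,\epsilon)\mapsto(e,\epsilon+f_e)$ for some $f\in\FF^E$. If it also preserves $B$, it permutes the elements of $C$ and sends $c$ to $c+f$. Hence $f\in C$. Conversely, each $f\in C$ defines in this way an element preserving all blocks. So the group induces $C$, and Propositions \ref{necessary} and \ref{nonplanar} apply.
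\end{proof}

Finally, let $(W,S)$ be a finite Coxeter system and $G$ a subgroup of $W$. The faces of the quotient $\Sigma(W)/G$ are the pairs $(J,GwW_J)$, with $J\subseteq S$ and $w\in W$, ordered by reverse inclusion in both entries (see \cite{reiner}).

\begin{cor}
If $S$ contains nine pairwise commuting reflections, then $W$ has a subgroup $G$ of order $32$ such that $\Sigma(W)/G$ is not partitionable. This applies to $A_n$ and $B_n$ for $n\geq17$, and to $D_n$ for $n\geq16$.
\end{cor}

\begin{proof}
Identify the nine reflections with the edge set $E$ of $K_{3,3}$. Then $W_E=\FF^E$, and we take $G=C(K_{3,3})$. The faces above $(E,W_E)$ are the $(E\setminus I,GfW_{E\setminus I})$, with $I\subseteq E$ and $f\in W_E$. By (\ref{equiv}), they correspond to the pairs formed by a set $I$ and a class of $\equiv_I$.

An interval of a partitioning has the form $\{(J,GwW_J)\ |\ J\subseteq J_0\}$. If it contains one of these faces, then $w\in W_E$. It then contains exactly those given by a set $I\supseteq E\setminus J_0$ and the class of $w$. The pairs $(w,E\setminus J_0)$ would thus satisfy the hypothesis of Lemma \ref{converse}, contrary to Proposition \ref{nonplanar}. The listed Coxeter diagrams all contain nine pairwise nonadjacent nodes.
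\end{proof}

We have not determined which codes other than cycle spaces have classifying maps, nor whether $18$ is the least degree of a permutation group without a compactification.

\end{document}
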